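\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\Ho}{\mathbb{H}^{3}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\Hm}{\mathbb{H}^{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Avr}{\mathbf{A}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Harmonic maps and half-spaces]{Harmonic maps between hyperbolic spaces and the distance to a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Markovic's theorem that quasiconformal maps of $\Sp^2$ extend to harmonic quasi-isometries of $\Ho$, with constants controlled by the distortion. The key estimate comes from one application of the mean value inequality, and it holds in every dimension.
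\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Schoen Conjecture and the theorems to be proved}
A quasiconformal map of the sphere $\Sp^{n-1}=\partial\Hn$ has many quasi-isometric extensions to the hyperbolic space $\Hn$. All of them have infinite energy, so a harmonic one cannot be found simply by minimizing. Schoen \cite{schoen} for $n=2$, and Li and Wang \cite{l-w} in general, predicted that it exists nevertheless.

\begin{conjecture}[Schoen, Li--Wang]
Among the quasi-isometries of $\Hn$ that extend a given quasiconformal map of $\Sp^{n-1}$ (quasisymmetric, if $n=2$), exactly one is harmonic.
\end{conjecture}

Uniqueness is due to Li and Tam \cite{l-t} and to Li and Wang \cite{l-w}, and we shall not need it. Existence was proved by Markovic for $n=3$ \cite{m-3} and for $n=2$ \cite{m-2}, and by Lemm and Markovic \cite{l-m} for all $n\ge 3$. Our purpose is to give a simple proof of the two theorems of \cite{m-3}.

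\begin{theorem}[Markovic]\label{thm-1}
For each $K\ge 1$ there are $L_1=L_1(K)$ and $A_1=A_1(K)$ such that every harmonic quasi-isometry of $\Ho$ with a $K$-quasiconformal boundary map is an $(L_1,A_1)$-quasi-isometry.
\end{theorem}

\begin{theorem}[Markovic]\label{thm-2}
Each quasiconformal map $f:\Sp^2\to\Sp^2$ is the boundary map of a harmonic quasi-isometry of $\Ho$.
\end{theorem}

The proof in \cite{m-3} uses the differentiability of $f$ almost everywhere to build an extension that is nearly harmonic at most points. It also relies on the approximation of $f$ by diffeomorphisms, and on the existence theorem of Li and Tam for smooth boundary maps.

Benoist and Hulin \cite{b-h-1}, \cite{b-h-2} found a proof that works for rank one symmetric spaces, and more generally in pinched negative curvature. They replace a quasi-isometry by a map $F$ with two bounded derivatives, solve the Dirichlet problem on large balls with $F$ as boundary data, and bound the distance between $F$ and the solution in two steps. A boundary estimate treats points near the boundary of the ball. An interior estimate, based on Cheng's gradient bound and a comparison of angles, treats the other points. Sidler and Wenger \cite{s-w} and To\v{s}i\'c \cite{tosic} extended this scheme to other targets and other maps.

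The work closest to ours is that of Riestenberg and Smillie \cite{r-s}. They call $F$ \emph{stable} if, at some fixed scale, averaging increases each function $d(F(\cdot),y)$ by a definite amount. They show that a stable coarse Lipschitz map into a proper CAT(0) space is at finite distance from a harmonic map, and in this way they simplify the proof in \cite{b-h-1}. Their argument uses the Ptolemy inequality and estimates for the energy density of the harmonic map. Martin and Yao \cite{m-y} recently combined it with Mori's theorem to reprove the case $n=2$.

We deduce Theorems \ref{thm-1} and \ref{thm-2} from the following statement. For two maps $F,H:\Hn\to\Hm$, we write $d(F,H)=\sup_{x}d(F(x),H(x))$.

\begin{theorem}\label{thm-3}
Let $n,m\ge 2$ and let $F:\Hn\to\Hm$ be an $(L,A)$-quasi-isometry. There is a harmonic map $H:\Hn\to\Hm$ with $d(F,H)<\infty$. Every such map satisfies $d(F,H)\le D$, where $D$ depends only on $L$ and $A$.
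\end{theorem}

\begin{remark}
This is the real hyperbolic case of the existence theorem in \cite{b-h-1}, with a bound that does not involve $n$ or $m$. It yields the existence part of the conjecture in all dimensions. Our proof uses totally geodesic hyperplanes in the target, and we make no claim about the more general targets of the papers cited above.
\end{remark}

\subsection{The main ideas}
Let $H$ be harmonic on a ball and equal to $F$ outside it. Everything reduces to bounding $\rho=d(F,H)$ independently of the ball. Take a point $x$ where the distance $\rho$ is attained, and cut the segment $[F(x),H(x)]$ by an orthogonal hyperplane $\Pi$ at a large fixed distance $T$ from $F(x)$. We choose $T$ so that $F$ maps the ball $B(x,r)$, whose radius $r$ is also fixed, into one of the half-spaces bounded by $\Pi$. Let $u(z)$ be the distance from $H(z)$ to that half-space. If $\rho>2T$, the following three statements hold, and they are incompatible.

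\begin{itemize}
\item The function $u$ is subharmonic on $B(x,r)$. Indeed, the distance to a half-space is convex, and $H$ is harmonic wherever $u>0$.
\item On $B(x,r)$ we have $u(z)\le \rho-d(F(z),\Pi)$, with equality at $z=x$.
\item The average of $d(F(z),\Pi)$ over $\partial B(x,r)$ is larger than $d(F(x),\Pi)$.
\end{itemize}

No derivative of $F$ or $H$ has to be estimated here. Nor does it matter if $B(x,r)$ sticks out of the ball on which $H$ is harmonic, because $u$ vanishes on the part that sticks out. This removes the obstacle to the exhaustion method that was pointed out in \cite[Section 1.3]{m-3}, and no separate boundary estimate is needed.

\begin{remark}
Averaging over a large sphere centered where the distance is nearly maximal is Markovic's idea \cite{m-3}, \cite{m-2}, and we use the same exhaustion as Benoist and Hulin. The third statement above is a variant of the stability condition of \cite{r-s}, with a hyperplane in place of a point. Our proof of it is close to the use of Gromov products in \cite{b-h-1} (see also \cite{tosic}). It is classical that harmonic maps pull convex functions back to subharmonic ones. What we believe to be new is the choice of $u$, and the resulting proof of Lemma \ref{lemma-main}, which replaces both the interior and the boundary estimate.
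\end{remark}

\subsection{Organization of the paper}
Section 2 lists the classical facts we quote and proves the mean value inequality in the form we need. In Section 3 we state the averaging property of quasi-isometries (Lemma \ref{lemma-average}) and derive the three theorems from it. That lemma is proved in Section 4.

\section{Preliminaries}

\subsection{Quasi-isometries and their boundary maps}
Hyperbolic spaces have curvature $-1$ and dimension at least $2$. We write $d$ for the distance, $[x,y]$ for a geodesic segment, and $B(x,r)$ for a closed ball. For $L\ge 1$ and $A\ge 0$, a map $F:\Hn\to\Hm$ is called an $(L,A)$-quasi-isometry if
$$
\frac{1}{L}\,d(x,y)-A\le d(F(x),F(y))\le L\,d(x,y)+A,\qquad x,y\in\Hn.
$$
We quote three standard geometric facts.

\begin{itemize}
\item[(G1)] \textbf{Thin triangles.} Each side of a geodesic triangle in $\Hm$ lies in the $1$-neighborhood of the union of the other two (the sharp constant is $\log(1+\sqrt2)$). Drawing a diagonal, we see that each side of a geodesic quadrilateral lies in the $2$-neighborhood of the union of the other three.

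\item[(G2)] \textbf{The Morse Lemma} \cite[Theorem III.H.1.7]{br-h}. There is $M=M(L,A)$ such that $F([x,y])$ lies in the $M$-neighborhood of $[F(x),F(y)]$, for every $(L,A)$-quasi-isometry $F:\Hn\to\Hm$ and all $x,y\in\Hn$.

\item[(G3)] \textbf{Boundary maps} (see \cite{t-v}, and \cite[Section 1.3]{b-h-1} for further references). A $K$-quasiconformal map of $\Sp^{n-1}$ is the boundary map of an $(L,A)$-quasi-isometry of $\Hn$, where $L$ and $A$ depend only on $K$ and $n$. Two quasi-isometries $F,H$ of $\Hn$ have the same boundary map if and only if $d(F,H)<\infty$.
\end{itemize}

\subsection{Harmonic maps}
A smooth map $H$ from an open subset of $\Hn$ to $\Hm$ is harmonic if $\operatorname{trace}\nabla dH=0$. For such a map and a smooth function $s$ on $\Hm$, the chain rule gives
\begin{equation}\label{eq-chain}
\Delta(s\circ H)=\sum_{i=1}^{n}\Hess s\,\big(dH(e_i),dH(e_i)\big),
\end{equation}
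where $e_1,\dots,e_n$ is an orthonormal frame. We quote two classical results, both of which concern harmonic maps on bounded sets.

\begin{itemize}
\item[(H1)] \textbf{The Dirichlet problem} \cite{hamilton}. If $B\subset\Hn$ is a closed ball and $F:B\to\Hm$ is smooth, there is a continuous map $B\to\Hm$ that is harmonic in the interior of $B$ and equals $F$ on $\partial B$.

\item[(H2)] \textbf{Compactness.} Let $H_k$, $k=1,2,\dots$, be a harmonic map from the interior of $B(o,k)\subset\Hn$ to $\Hm$. If the sequence is uniformly bounded on each compact set, then a subsequence converges locally uniformly to a harmonic map $\Hn\to\Hm$. This is the usual consequence of Cheng's lemma \cite{cheng}, interior elliptic estimates and the Arzel\`a--Ascoli theorem.
\end{itemize}

These two results are used only in the existence proof in Section \ref{sec-end}. They play no part in the bound on $d(F,H)$, or in Theorem \ref{thm-1}.

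\subsection{Hyperplanes and spherical averages}
A hyperplane $\Pi\subset\Hm$ is a complete totally geodesic hypersurface. Let $s:\Hm\to\R$ be the signed distance to $\Pi$, with either side chosen as positive. This function is smooth and $1$-Lipschitz. In the coordinates $\R\times\Pi$ given by the geodesics normal to $\Pi$, the metric is $g=ds^2+\cosh^2(s)\,g_{\Pi}$. Therefore
\begin{equation}\label{eq-hess}
\Hess s=\tanh(s)\,(g-ds^2)\ge 0\qquad\text{on the set }\{s\ge 0\}.
\end{equation}

For a continuous function $u$ on the sphere $\partial B(x,r)\subset\Hn$, let $\Avr_{x,r}(u)$ be its average with respect to the rotation invariant probability measure.

\begin{lemma}\label{lemma-mean}
Let $H:B(x,r)\to\Hm$ be continuous, and harmonic on the set of interior points where $s\circ H>0$. Then
$$
s(H(x))\le \Avr_{x,r}\big(\max\{s\circ H,0\}\big).
$$
\end{lemma}

\begin{proof}
Let $v$ be the harmonic function on $B(x,r)$ with boundary values $\max\{s\circ H,0\}$. Then $v\ge 0$, and $v(x)$ is the average in the statement. The set $U=\{s\circ H>v\}$ is an open subset of the interior of the ball, and $s\circ H>0$ on $U$. By (\ref{eq-chain}) and (\ref{eq-hess}), the function $s\circ H-v$ is subharmonic on $U$. It is positive on $U$ and zero on $\partial U$, so $U$ is empty by the maximum principle.
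\end{proof}

\section{Proofs of the theorems}

\subsection{The average distance to a hyperplane}
On average, a quasi-isometry moves away from any distant hyperplane. The precise statement is below. It does not involve harmonic maps, and we prove it in Section \ref{sec-average}.

\begin{lemma}\label{lemma-average}
There is $r=r(L,A)\ge 1$ with the following property. Let $F:\Hn\to\Hm$ be a continuous $(L,A)$-quasi-isometry, let $x\in\Hn$, and let $\Pi\subset\Hm$ be a hyperplane with $d(F(x),\Pi)\ge r$. Then
$$
\Avr_{x,r}\big(d(F(\cdot),\Pi)\big)\ge d(F(x),\Pi)+1.
$$
\end{lemma}

With this $r$, set
$$
T=T(L,A)=Lr+A.
$$
Note that $T\ge r\ge 1$, and that $F$ maps $B(x,r)$ into $B(F(x),T)$.

\subsection{The main lemma}

\begin{lemma}\label{lemma-main}
Let $F:\Hn\to\Hm$ be a continuous $(L,A)$-quasi-isometry. Let $H:\Hn\to\Hm$ be a continuous map that is harmonic on the open set $\{H\ne F\}$. If $d(F,H)<\infty$, then $d(F,H)\le 2T$.
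\end{lemma}

\begin{proof}
Put $\rho=d(F,H)$ and suppose that $\rho>2T$. Choose $x\in\Hn$ with $d(F(x),H(x))>\rho-1$. Since $\rho-1>T$, there is a hyperplane $\Pi$ that crosses the segment $[F(x),H(x)]$ orthogonally at distance $T$ from $F(x)$. Let $s$ be the signed distance to $\Pi$, positive on the side of $H(x)$. Then
\begin{equation}\label{eq-center}
s(F(x))=-T,\qquad s(H(x))>\rho-T-1.
\end{equation}
Since $F$ maps $B(x,r)$ into $B(F(x),T)$, we have
\begin{equation}\label{eq-side}
-2T\le s\circ F\le 0\qquad\text{on }B(x,r).
\end{equation}

By the upper bound in (\ref{eq-side}), $H\ne F$ at every point of $B(x,r)$ where $s\circ H>0$. Thus Lemma \ref{lemma-mean} applies to $H$. By the lower bound in (\ref{eq-side}), $\rho+s\circ F>0$ on $B(x,r)$. Also $s\circ H\le\rho+s\circ F$, because $s$ is $1$-Lipschitz. Hence
$$
\max\{s\circ H,0\}\le\rho+s\circ F=\rho-d(F(\cdot),\Pi)\qquad\text{on }B(x,r).
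$$
As $d(F(x),\Pi)=T\ge r$, Lemmas \ref{lemma-mean} and \ref{lemma-average} give
$$
s(H(x))\le\rho-\Avr_{x,r}\big(d(F(\cdot),\Pi)\big)\le\rho-T-1.
$$
This contradicts (\ref{eq-center}).
\end{proof}

\subsection{The endgame: A proof of Theorem \ref{thm-3}}\label{sec-end}
We first reduce to the case where $F$ is smooth. Take a smooth, locally finite partition of unity $\{\chi_j\}$ on $\Hn$, with $\chi_j$ supported in a ball $B(x_j,1)$. Set
$$
G(x)=\sum_j\chi_j(x)F(x_j),
$$
where the sum is formed in the unit ball model $\Hm\subset\R^m$. The points $F(x_j)$ with $\chi_j(x)\neq 0$ lie in $B(F(x),L+A)$, which is a Euclidean ball in this model, so $G(x)$ lies there too. Thus $d(F,G)\le L+A$, and $G$ is a smooth $(L,2L+3A)$-quasi-isometry. The theorem for $G$ implies the theorem for $F$.

So assume that $F$ is smooth, and fix $o\in\Hn$. By (H1), for each integer $k\ge 1$ there is a continuous map $H_k:\Hn\to\Hm$ that is harmonic in the interior of $B(o,k)$ and equals $F$ elsewhere. The distance $d(F,H_k)$ is finite because $B(o,k)$ is compact, so $d(F,H_k)\le 2T$ by Lemma \ref{lemma-main}. By (H2), a subsequence converges to a harmonic map $H:\Hn\to\Hm$ with $d(F,H)\le 2T$.

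Finally, Lemma \ref{lemma-main} applies directly to any harmonic map $H$ with $d(F,H)<\infty$, and again gives $d(F,H)\le 2T$. \qed

\subsection{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}
Let $f:\Sp^2\to\Sp^2$ be $K$-quasiconformal. By (G3), it is the boundary map of an $(L,A)$-quasi-isometry $F$ of $\Ho$, with $L=L(K)$ and $A=A(K)$. Theorem \ref{thm-3} provides a harmonic map at finite distance from $F$. This map is a quasi-isometry with boundary map $f$, which proves Theorem \ref{thm-2}.

Now let $H$ be any harmonic quasi-isometry with boundary map $f$. Then $d(F,H)<\infty$ by (G3), so $d(F,H)\le D=D(L,A)$ by Theorem \ref{thm-3}. Therefore $H$ is an $(L,A+2D)$-quasi-isometry, which proves Theorem \ref{thm-1}. \qed

\section{Proof of Lemma \ref{lemma-average}}\label{sec-average}

Let $N$ be the least integer with $N\ge 2L^2+1$, and let $M$ be the constant from (G2). Define $a>0$, $C$ and $r$ by
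$$
\cosh a=\frac{1}{\sin(\pi/N)},\qquad C=La+A+M+2,\qquad r=N(A+2C+1).
$$
These numbers depend only on $L$ and $A$, and $r>C>1$. Let $F$, $x$ and $\Pi$ be as in the lemma. For $z\in\partial B(x,r)$, put
$$
\varphi(z)=d(F(z),\Pi)-d(F(x),\Pi).
$$
We have to show that $\Avr_{x,r}(\varphi)\ge 1$. At every point of the sphere, the triangle inequality gives
\begin{equation}\label{eq-bad}
\varphi(z)\ge -Lr-A.
\end{equation}

\subsection{Two points on the sphere}
Suppose that $z,z'\in\partial B(x,r)$ subtend an angle $\theta\ge 2\pi/N$ at $x$. We claim that at one of these two points at least,
\begin{equation}\label{eq-good}
\varphi\ge\frac{r}{L}-A-2C.
\end{equation}

Let $w$ be the midpoint of $[z,z']$. If $\theta=\pi$, then $w=x$. Otherwise the triangle $xwz$ has a right angle at $w$, the angle $\theta/2$ at $x$, and some angle $\beta$ at $z$. Hyperbolic trigonometry then gives $\cosh d(x,w)\,\sin(\theta/2)=\cos\beta\le 1$. In both cases $d(x,w)\le a$. By (G2), the point $F(x)$ is therefore within $La+A+M$ of the segment $[F(z),F(z')]$.

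Let $p$ and $p'$ be the points of $\Pi$ nearest to $F(z)$ and $F(z')$. By (G1), there is a point
$$
y\in[F(z),p]\cup[p,p']\cup[p',F(z')]
$$
with $d(F(x),y)\le C$. It cannot lie on $[p,p']\subset\Pi$, since $d(F(x),\Pi)\ge r>C$. Exchanging $z$ and $z'$ if necessary, we may assume that $y\in[F(z),p]$. Then
\begin{align*}
d(F(z),\Pi)&=d(F(z),y)+d(y,p)\\
&\ge\big(d(F(z),F(x))-C\big)+\big(d(F(x),\Pi)-C\big).
\end{align*}
Since $d(F(z),F(x))\ge r/L-A$, the inequality (\ref{eq-good}) holds at $z$.

\subsection{Averaging over regular polygons}
Let $z_1,\dots,z_N$ be equally spaced points on a great circle of $\partial B(x,r)$ (here we use $n\ge 2$). Any two of them subtend an angle of at least $2\pi/N$ at $x$, so (\ref{eq-good}) holds for at least $N-1$ of them. Using (\ref{eq-bad}) for the remaining point, and the inequality $(N-1)/L-L\ge 1$, we get
$$
\sum_{i=1}^{N}\varphi(z_i)\ge(N-1)\Big(\frac{r}{L}-A-2C\Big)-Lr-A\ge r-N(A+2C)=N.
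$$
The same holds for the points $Rz_1,\dots,Rz_N$, where $R\in\operatorname{SO}(n)$ is any rotation about $x$. Integrate over $R$ with respect to the Haar probability measure. Each term $\varphi(Rz_i)$ integrates to $\Avr_{x,r}(\varphi)$, so $N\Avr_{x,r}(\varphi)\ge N$. This proves the lemma. \qed

\end{document}
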